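\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{conjecture}[lemma]{Conjecture}
\newcounter{claim}
\newenvironment{proof}{\noindent{\sc proof --- }}{\hfill$\Box$\vspace{2ex}}
\newenvironment{claim}{\refstepcounter{claim}\par\vspace{1ex}\noindent(\arabic{claim})\ \itshape}{\par\vspace{1ex}}
\newenvironment{proofclaim}{\noindent}{ This proves~(\arabic{claim}).\par\vspace{1ex}}
\renewcommand{\theequation}{\Alph{equation}}
\newcommand{\ov}{\overline}
\newcommand{\mc}{\mathcal}
\newcommand{\one}{\mathbf{1}}

\title{A new lower bound towards the Chen-Chv\'atal Conjecture\\ for metric spaces with unique geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Chv\'atal conjectured that a metric space on $n$ points has at least $n$ lines, unless one line contains all the points. The best published lower bound is $\Omega(n^{2/3})$. We prove the bound $n^{5/6-o(1)}$ for all metric spaces in which geodesics are unique, and so for every connected graph with generic edge lengths. The bound holds more generally for consistent path systems, which need not come from a metric. The proof uses linear relations among the characteristic vectors of lines.
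\end{abstract}

\section{Introduction}

Among $n$ points of the plane, either all are collinear or the pairs span at least $n$ lines. De Bruijn and Erd\H{o}s~\cite{dbe} proved that this only depends on the fact that two points lie on exactly one line. Chen and Chv\'atal~\cite{CC} asked whether it remains true in metric spaces, where that fact fails.

In a metric space $(V,d)$, write $[abc]$ when $d(a,b)+d(b,c)=d(a,c)$. We allow $b$ to be equal to $a$ or to $c$. The \emph{line} induced by two distinct points $a$ and $b$ is
\begin{equation}\label{eq:line}
\ov{ab}=\{v\in V: [vab]\text{ or }[avb]\text{ or }[abv]\},
\end{equation}
and it is \emph{universal} if it is equal to $V$.

\begin{conjecture}[\cite{CC}]\label{conj:CC}
A metric space on $n\ge 2$ points with no universal line has at least $n$ distinct lines.
\end{conjecture}

The conjecture is known for distances in $\{1,2\}$~\cite{Chv12} and for several classes of graphs, including chordal graphs~\cite{chordal}, distance-hereditary graphs~\cite{AK}, and a common generalization of these two classes due to Aboulker, Matamala, Rochet and Zamora~\cite{AMRZ}. The last authors also proposed to count the universal line with multiplicity. They conjectured that in every connected graph, the number of lines plus the number of pairs inducing a universal line is at least the number of vertices. Matamala and Zamora~\cite{MZ} confirmed this for bipartite graphs. We refer to~\cite{survey} for a survey.

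For arbitrary metric spaces with no universal line, Aboulker, Chen, Huzhang, Kapadia and Supko~\cite{ACHKS} found $\Omega(n^{1/2})$ lines, and Huang~\cite{Huang} improved this to $\Omega(n^{2/3})$. For pseudometric betweennesses, which only retain the basic axioms of the relation $[abc]$, the bound of~\cite{ACHKS} is $\Omega(n^{2/5})$. These proofs are combinatorial. Those of~\cite{ACHKS} apply Dilworth's theorem, and that of~\cite{Huang} analyses the pairs that induce one given line.

A finite metric space is \emph{geodetic} if its geodesics are unique, in the following sense: whenever $[axb]$ and $[ayb]$, we have $[axy]$ or $[ayx]$. Every finite subset of a uniquely geodesic space is geodetic. So is every connected graph with positive edge lengths, provided that the vector of lengths avoids a finite union of hyperplanes. No restriction is put on the graph, and geodesics may overlap and branch freely.

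Our main result is that a geodetic space with no universal line has $\Omega(n^{5/6}/\log^{4/3}n)$ lines. This falls short of Conjecture~\ref{conj:CC} in two ways: the bound is not linear, and the proof does not cover spaces with ties between geodesics.

\section{Statement of the main theorem}

We work with the consistent path systems studied in~\cite{Bodwin,CL}. A \emph{consistent path system} $\mc P$ on a finite set $V$ assigns to each $a,b\in V$ a sequence $P(a,b)$ of distinct points, going from $a$ to $b$, with two properties. First, $P(b,a)$ is the reverse of $P(a,b)$. Second, if $x$ comes before $y$ in $P(a,b)$, then $P(x,y)$ is the segment of $P(a,b)$ from $x$ to $y$. We call these sequences \emph{paths}, and we often identify a path with its set of points. A path is \emph{maximal} if no other path contains it.

We write $[axb]$ when $x\in P(a,b)$, and we define lines by~(\ref{eq:line}). Following~\cite{AMRZ}, we denote by $\ell(\mc P)$ the number of distinct lines and by $ul(\mc P)$ the number of pairs that induce a universal line. Logarithms are in base $2$.

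The geodesics of a geodetic space form a consistent path system with the same lines. A linear space also gives one, by ordering each of its lines arbitrarily. Every consistent path system defines a pseudometric betweenness, but it need not come from a metric~\cite{CL}.

\begin{theorem}\label{th:main}
There is a constant $c>0$ such that the following holds for every consistent path system $\mc P$ on $n\ge 2$ points.
\begin{enumerate}
\item[(a)] $\ell(\mc P)+ul(\mc P)\ge c\,n^{5/6}/\log^{4/3}n$.
\item[(b)] If $t\ge1$ and any two distinct maximal paths share at most $t$ points, then $\ell(\mc P)+ul(\mc P)\ge c\,n/(t^{2/3}\log^2 n)$.
\end{enumerate}
\end{theorem}

When there is no universal line we have $ul(\mc P)=0$, so (a) contains the result announced in the introduction. Part (b) gives $n^{1-o(1)}$ lines when $t=n^{o(1)}$. Linear spaces correspond to $t=1$.

The proof starts from an identity. If there are few lines, then for most points $x$ there is a path $Q_x$, with $x$ as one end, whose characteristic vector is a multiple of a signed sum of lines. We then use the identities in two ways. Those that are sparse in a suitable basis give independent vectors in the span of the lines, so they are few. The others involve each line many times, and they form an overdetermined system that is close to a design. We show that such a system cannot have these paths as right-hand sides.

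Some ingredients are borrowed. The use of rank goes back to Bose's proof of Fisher's inequality~\cite{Bose}. The paths $Q_x$ are analogues of special factors in combinatorics on words~\cite{Cas}. Part 1 below is in the spirit of spanning paths with few crossings~\cite{CW}, and it counts branchings as in~\cite{CE}. Lemma~\ref{lem:frob} is a variant of the argument behind the rank bounds for design matrices~\cite{BDWY,DSW}.

By Lemmas~\ref{lem:branching} and~\ref{lem:identity}, the following statement would raise the exponent in (a) to $1-o(1)$.

\begin{conjecture}
In a consistent path system, the characteristic vectors of $N$ paths with distinct first points span a real vector space of dimension at least $N^{1-o(1)}$.
\end{conjecture}

\section{Preliminaries}

Fix a consistent path system $\mc P$ on $V$, and put $\ell=\ell(\mc P)$ and $ul=ul(\mc P)$. Two distinct points $a,b$ are \emph{neighbors}, and $ab$ is an \emph{edge}, if $P(a,b)=(a,b)$. The points of a path other than its ends are \emph{interior}. By consistency, two paths that meet intersect in a path, and two points of a path are neighbors if and only if they are consecutive on it.

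We denote by $\one_A$ the characteristic vector of a set $A$, and by $W\subseteq\mathbb R^V$ the span of the vectors $\one_L$, where $L$ ranges over all lines. Thus $\dim W\le \ell$.

\begin{lemma}\label{lem:interior}
Let $L=\ov{ab}$ and let $z$ be interior to $P(a,b)$.
\begin{enumerate}
\item[1)] For every $v\in L$ we have $P(z,v)\subseteq L$.
\item[2)] The point $z$ has exactly two neighbors in $L$.
\item[3)] Suppose that also $L=\ov{a'b'}$, that $z$ is interior to $P(a',b')$, and that $P(z,b)$ and $P(z,b')$ have the same second point. Then one of $P(z,b)$ and $P(z,b')$ contains the other.
\end{enumerate}
\end{lemma}
\begin{proof}
Every $v\in L$ lies on a path that contains $P(a,b)$, and such a path is contained in $L$. It contains $P(z,v)$, which proves 1). If $v$ is a neighbor of $z$, then $v$ is next to $z$ on this path, and hence on $P(a,b)$. This proves 2). If 3) fails, then the last common point of $P(z,b)$ and $P(z,b')$ is interior to $P(a,b)$ and has three neighbors in $L$, contrary to 2).
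\end{proof}

If $P(a,b)$ is maximal, then $\ov{ab}=P(a,b)$. Hence \emph{there are at most $\ell$ maximal paths}.

For distinct points $v$ and $x$, let $S(v,x)$ be the set of neighbors $b$ of $x$ such that $[vxb]$. These are the ways to extend $P(v,x)$ by one step beyond $x$. If $[v'vx]$, then $S(v',x)\subseteq S(v,x)$. We say that $x$ is \emph{branching} if $S(v,x)\ne\emptyset$ for all $v\ne x$, and $|S(v,x)|\ge 2$ for some $v\neq x$. A branching point is not an end of a maximal path.

\begin{lemma}\label{lem:branching}
At most $3\ell+ul+1$ points are not branching.
\end{lemma}
\begin{proof}
If $S(v,x)=\emptyset$, then $x$ is an end of every maximal path containing $P(v,x)$. This accounts for at most $2\ell$ points.

Any other point $x$ that is not branching has $|S(v,x)|=1$ for all $v\ne x$. Let $r\ge 2$ be its number of neighbors. For $v\neq x$ and a neighbor $b$ of $x$, we have $v\in\ov{xb}$ if and only if $[vbx]$ or $[vxb]$. Each of these two exclusive conditions holds for exactly one $b$. Summing over the neighbors $b$ of $x$, we get
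\[
\sum_b\one_{\ov{xb}}=2\cdot\one_V+(r-2)\one_{\{x\}}.
\]
If $r\ge3$, then $\one_{\{x\}}$ lies in the span of $W$ and $\one_V$. This happens for at most $\ell+1$ points. If $r=2$, then both edges at $x$ induce a universal line. As an edge has two ends, this happens for at most $ul$ points.
\end{proof}

For each branching point $x$, choose a point $u=u(x)$ with $|S(u,x)|\ge2$ and, subject to this, with $P(u,x)$ as long as possible. Set
\[
Q_x=P(u,x),\qquad D_x=|S(u,x)|,\qquad M_x=\ov{ux},\qquad \mc B_x=\{\ov{ub}:b\in S(u,x)\}.
\]

\begin{lemma}\label{lem:identity}
Let $x$ be a branching point.
\begin{enumerate}
\item[1)] The set $\mc B_x$ consists of $D_x$ lines, any two of which intersect exactly in $Q_x$, and
\begin{equation}\label{eq:id}
\sum_{L\in\mc B_x}\one_L-\one_{M_x}=(D_x-1)\one_{Q_x}.
\end{equation}
In particular, $\one_{Q_x}\in W$.
\item[2)] If $x'$ is branching and $M_{x'}=M_x$, then $x$ is not interior to $Q_{x'}$.
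\end{enumerate}
\end{lemma}
\begin{proof}
For $b\in S(u,x)$, the path $P(u,b)$ is $Q_x$ followed by $b$. So $Q_x\cup\{b\}\subseteq\ov{ub}\subseteq M_x$. To prove 1), it is enough to show that each $v\in M_x\setminus Q_x$ lies in $\ov{ub}$ for exactly one $b\in S(u,x)$. Exactly one of $[uxv]$ and $[vux]$ holds.

If $[uxv]$, then $v\in\ov{ub}$ if and only if $[ubv]$, that is, if and only if $b$ follows $x$ on $P(u,v)$. If $[vux]$, then $v\in\ov{ub}$ if and only if $[vub]$, that is, if and only if $b\in S(v,x)$. The set $S(v,x)\subseteq S(u,x)$ is not empty, and by the choice of $u$ it has just one element. This proves 1).

The point $x$ has at least three neighbors in $M_x$, namely one in $Q_x$ and those in $S(u,x)$. Hence 2) follows from Lemma~\ref{lem:interior}.
\end{proof}

The last lemma is about arbitrary set systems. In an indexed family, $G\ne G'$ means that the indices are distinct.

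\begin{lemma}\label{lem:frob}
Let $\mc G$ be a finite indexed family of nonempty subsets of a finite set $Y$, and let
\[
E=\sum_{G\ne G'}\frac{|G\cap G'|^2}{|G||G'|},
\]
the sum being over ordered pairs. For each $x\in Y$, let $\varphi_x\in\mathbb R^Y$ lie in the span $U$ of the vectors $\one_G$. Then
\[
\sum_{x\in Y}\varphi_x(x)-\sum_{G\in\mc G}\frac1{|G|}\sum_{x,x'\in G}\varphi_x(x')\le\Big(E\sum_{x\in Y}\|\varphi_x\|^2\Big)^{1/2}.
\]
\end{lemma}
\begin{proof}
Let $F$ be the matrix with columns $\one_G/\sqrt{|G|}$, let $T=FF^{\mathsf T}$, and let $\Pi$ be the orthogonal projection onto $U$. The space $U$ has an orthonormal basis of eigenvectors of $T$, and the corresponding eigenvalues $\sigma_i$ are the nonzero eigenvalues of $F^{\mathsf T}F$. So, in the Frobenius norm,
\[
\|(I-T)\Pi\|^2=\sum_i(1-\sigma_i)^2\le\|I-F^{\mathsf T}F\|^2=E .
\]
Let $\Phi$ be the matrix with columns $\varphi_x$. The left side of the claimed inequality is the trace of $(I-T)\Phi=(I-T)\Pi\Phi$. The Cauchy-Schwarz inequality finishes the proof.
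\end{proof}

\section{Proof of Theorem~\ref{th:main}}

Let $m=\ell+ul$. We prove (a) and (b) together. Suppose that one of them fails with $c=\varepsilon$, where $\varepsilon>0$ is a sufficiently small absolute constant. In both cases $m=O(\varepsilon n/\log^2 n)$, so by Lemma~\ref{lem:branching} at least $n/2$ points are branching. Hence there are a power of two $\omega$ and a set $X_0$ of $N\ge n/(4\log n)$ branching points such that
\[
\omega\le D_x-1<2\omega\qquad\text{for all }x\in X_0 .
\]
Set
\[
k=\frac Nm,\qquad \kappa=\left\lfloor\sqrt{\frac{k}{64\log n}}\right\rfloor,\qquad h=\frac{\kappa^3}{600}.
\]
Since $k/\log n=\Omega(1/\varepsilon)$, we may assume that $\kappa\ge100$. In particular $k\ge 256$, $h\ge128$ and $h=\Omega((k/\log n)^{3/2})$.

If (a) fails, then $k\ge n^{1/6}\log^{1/3}n/(4\varepsilon)$, and so
\[
hk=\Omega\big(\varepsilon^{-5/2}n^{5/12}\log^{-2/3}n\big)=\Omega(\varepsilon^{-3}\sqrt m).
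\]
If (b) fails, then $k/\log n\ge t^{2/3}/(4\varepsilon)$, and so $h=\Omega(\varepsilon^{-3/2}t)$. We may therefore assume that
\begin{equation}\label{eq:h}
h\ge 64\,(1+2\sqrt m/k)\quad\text{if (a) fails},\qquad h\ge 2t\quad\text{if (b) fails}.
\end{equation}

The argument has four parts. We find a set of edges of which a typical path $Q_x$ cuts few, we bound the overlaps between these paths, we organize the identities~(\ref{eq:id}) into blocks, and we apply Lemma~\ref{lem:frob}.

\subsubsection*{Part 1: edges that are seldom cut.}

Let $Z\subseteq V$ with $|Z|\ge2$, and let $s$ be the largest number of points of $Z$ on a maximal path. The maximal paths cover all pairs of $Z$, so $ms(s-1)\ge|Z|(|Z|-1)$. As $s\le|Z|$, this gives $s\ge|Z|/\sqrt m$. Choosing greedily, we find maximal paths $\Gamma_1,\dots,\Gamma_w$, with $w\le2\sqrt m$, that cover at least $N/2$ points of $X_0$.

Let $H$ be the graph formed by the edges of these paths. Let $\mc E$ be the set of edges of $H$ whose two ends have degree at most $2$ in $H$. Each point lies on at most two edges of $\mc E$. If an edge of $\Gamma_i$ has an end $z$ of degree at least $3$, then some $\Gamma_j$ has an edge at $z$ that is not in $\Gamma_i$, and $z$ is an end of the path $\Gamma_i\cap\Gamma_j$. So at most $4w^2\le16m$ edges of $H$ lie outside $\mc E$.

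Let $X_1$ be the set of points of $X_0$ that lie on some $\Gamma_i$ and on no edge of $H$ outside $\mc E$. Then
\[
|X_1|\ge N/2-32m\ge 3N/8 .
\]
A point $x\in X_1$ is interior to some $\Gamma_i$, and only one of its neighbors lies in $Q_x$. Thus we can fix a point $x^*\notin Q_x$ with $xx^*\in\mc E$.

For $f\in\mathbb R^V$, let $\partial f$ be the set of edges of $\mc E$ whose ends receive different values under $f$. For $A\subseteq V$, put $\partial A=\partial\one_A$.

\begin{claim}\label{cl:cut}
At most $N/16$ points $x\in X_1$ have $|\partial Q_x|>h$.
\end{claim}

\begin{proofclaim}
Suppose that (b) fails. The path $Q_x$ has two different extensions beyond $x$, so it lies in two distinct maximal paths. Hence $|\partial Q_x|\le2|Q_x|\le 2t\le h$ for all $x\in X_1$.

Suppose now that (a) fails. We show that $\sum_{x\in X_1}|\partial Q_x|\le4N+4mw$. At most four edges of $\partial Q_x$ contain an end of $Q_x$. Any other edge of $\partial Q_x$ joins an interior point of $Q_x$ to a point outside $M_x$, by Lemma~\ref{lem:interior}.2).

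Fix a line $M$ and an index $i$. Let $Z$ be the set of points of $\Gamma_i$ that are interior to some $Q_x$ with $M_x=M$. By Lemma~\ref{lem:interior}.1), the shortest segment of $\Gamma_i$ containing $Z$ lies in $M$. So at most two edges of $\Gamma_i$ join $Z$ to $V\setminus M$.

Moreover, a point $z$ is interior to at most two paths $Q_x$ with $M_x=M$. Otherwise, as $z$ has two neighbors in $M$, we find $x\ne x'$ among them such that $P(z,x)$ and $P(z,x')$ have the same second point. By Lemma~\ref{lem:interior}.3), we may assume that $x\in P(z,x')$. Then $x$ is interior to $Q_{x'}$, contrary to Lemma~\ref{lem:identity}.2).

So each pair $(M,i)$ contributes at most $4$ to the sum, as required. By~(\ref{eq:h}), we have $4N+4mw\le 4N(1+2\sqrt m/k)\le Nh/16$.
\end{proofclaim}

\subsubsection*{Part 2: overlaps between the paths $Q_x$.}

Call $x\in X_1$ \emph{light} if there is $f_x\in W$ with $xx^*\in\partial f_x$ and $|\partial f_x|\le k/32$.

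\begin{claim}\label{cl:light}
At most $N/16$ points are light.
\end{claim}

\begin{proofclaim}
Pick a light point $x_1$ and discard all light points $x$ with $xx^*\in\partial f_{x_1}$. There are at most $k/16$ of them, including $x_1$. Pick $x_2$ among the remaining light points, and continue until none is left. The number $f_{x_i}(x_j)-f_{x_i}(x_j^*)$ is nonzero for $j=i$ and zero for $j>i$. So the vectors $f_{x_i}$ are linearly independent, and the process has at most $m$ steps.
\end{proofclaim}

Let $X$ be the set of points $x\in X_1$ that are not light and satisfy $|\partial Q_x|\le h$. By~(\ref{cl:cut}) and~(\ref{cl:light}), we have $|X|\ge N/4$. For lines $M$ and $L$, define
\[
A_M=\{x\in X:M_x=M\},\qquad B_L=\{x\in X:L\in\mc B_x\}.
\]

\begin{claim}\label{cl:ply}
For every line $L$ and every point $z$, there are at most $\kappa^2/50$ points $x\in B_L$ such that $z$ is interior to $Q_x$.
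\end{claim}

\begin{proofclaim}
Let $K$ be the set of these points $x$, and assume that it is not empty. For $x\in K$, the path $Q_x$ is a segment of a path whose ends induce $L$. By Lemma~\ref{lem:interior}.2), $z$ has exactly two neighbors $z_1,z_2$ in $L$, and $Q_x$ is the union of two paths $R_1(x)$ and $R_2(x)$ that start at $z$ and have second points $z_1$ and $z_2$ respectively. By Lemma~\ref{lem:interior}.3), the paths $R_i(x)$, $x\in K$, are initial segments of the longest one among them, which we call $R_i$. By consistency, $R_1\cap R_2=\{z\}$. Also $|\partial R_i|\le h+1$, since $R_i$ is a terminal segment of some $Q_x$ or of its reverse.

Let $a_i(x)$ be the number of edges of $\partial R_i$ with an end in $R_i(x)$, and let $\theta=k/128$. The \emph{type} of $x$ consists of the index $i$ with $x\in R_i$ and of the two numbers $\lfloor a_1(x)/\theta\rfloor$ and $\lfloor a_2(x)/\theta\rfloor$. Since $k\ge64\kappa^2$ and $\kappa\ge100$, the number of types is at most
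\[
2\Big(1+\frac{h+1}{\theta}\Big)^2\le 2\Big(2+\frac{\kappa}{300}\Big)^2\le\frac{\kappa^2}{50}.
\]

Suppose that distinct points $x,x'\in K$ have the same type. We may assume that both lie on $R_1$, with $x$ further from $z$. Then $x\notin Q_{x'}$. Let $f=\one_{Q_x}-\one_{Q_{x'}}$, which lies in $W$ by Lemma~\ref{lem:identity}. We have $f(x)=1$ and $f(x^*)\le0$, so $xx^*\in\partial f$.

Now $f=\pm\one_{J_1}\pm\one_{J_2}$, where $J_i$ is the symmetric difference of $R_i(x)$ and $R_i(x')$. Each $J_i$ is empty or a segment of $R_i$, so $|\partial J_i|\le|a_i(x)-a_i(x')|+2\le\theta+2$. Hence $|\partial f|\le k/64+4\le k/32$, and $x$ is light, a contradiction. So the points of $K$ have distinct types.
\end{proofclaim}

\subsubsection*{Part 3: the blocks.}

For $y\in V$, define $\psi_y\in\mathbb R^X$ by $\psi_y(x)=(D_x-1)\one_{Q_x}(y)$. Evaluating all the identities~(\ref{eq:id}) at $y$ gives
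\begin{equation}\label{eq:dual}
\psi_y=\sum_{L\ni y}\one_{B_L}-\sum_{M\ni y}\one_{A_M}.
\end{equation}
The sets $A_M$ are pairwise disjoint. If $L\ne L'$, then $|B_L\cap B_{L'}|\le2$, because every $x$ in this intersection is an end of the path $Q_x=L\cap L'$. The intersections $A_M\cap B_L$ may be large, so we split them off.

Start with $A'_M=A_M$ and $B'_L=B_L$. As long as some $A'_M\cap B'_L$ has at least $\kappa$ points, choose $\kappa$ of them, call this set a \emph{cell}, and remove it from $A'_M$ and from $B'_L$. Call the final sets $A'_M$ and $B'_L$ the \emph{main blocks}. There are at most $2m$ of them, and the following properties hold.
\begin{itemize}
\item Each $A_M$ and each $B_L$ is a disjoint union of a main block and of cells.
\item Two distinct main blocks share at most $\kappa$ points.
\item The cells are pairwise disjoint, and a cell shares at most two points with a main block.
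\end{itemize}
For the last one, note that a cell taken from $A'_M\cap B'_L$ ends up disjoint from $B'_L$ and from every $A'_{M'}$, and that it lies in $B_L$.

\begin{claim}\label{cl:prune}
There is a nonempty set $Y\subseteq X$ such that every cell meeting $Y$ has at least $\kappa/4$ points in $Y$, and every $x\in Y$ satisfies $\sum_G1/|G\cap Y|\le\kappa^{-2}$, where $G$ ranges over the main blocks containing $x$.
\end{claim}

\begin{proofclaim}
Start with $Y=X$, and repeatedly delete a point whose cell has fewer than $\kappa/4$ points in $Y$, or whose sum exceeds $\kappa^{-2}$. Each cell loses at most $\kappa/4$ points for the first reason, which makes at most $|X|/4$ deletions. Over all deletions, the terms coming from a given main block add up to at most $1+\frac12+\dots+\frac1n\le2\log n$. So at most $4m\kappa^2\log n\le N/16\le|X|/4$ points are deleted for the second reason.
\end{proofclaim}

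Let $\mc G$ be the indexed family of the nonempty intersections of $Y$ with the cells and with the main blocks. We keep the same names for these intersections. Summing~(\ref{cl:prune}) over $Y$ shows that $\mc G$ has at most $|Y|/\kappa^2$ main blocks. It also has at most $4|Y|/\kappa$ cells. The quantity $E$ of Lemma~\ref{lem:frob} satisfies
\begin{equation}\label{eq:E}
E=\sum_{x\in Y}\ \sum_{\substack{G\ne G'\\ x\in G\cap G'}}\frac{|G\cap G'|}{|G||G'|}\le|Y|\Big(\kappa\cdot\frac1{\kappa^4}+2\cdot2\cdot\frac4\kappa\cdot\frac1{\kappa^2}\Big)=\frac{17|Y|}{\kappa^3}.
\end{equation}
Here the first term accounts for two main blocks, and the second for a cell and a main block in either order.

\subsubsection*{Part 4: the contradiction.}

For $x\in Y$, let $\varphi_x$ be the restriction of $\psi_x-\psi_{x^*}$ to $Y$. By~(\ref{eq:dual}), it lies in the span of the vectors $\one_G$, $G\in\mc G$. Since $x\in Q_x$ and $x^*\notin Q_x$, we have
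\[
\varphi_x(x)=D_x-1\ge\omega .
\]
For all $x,x'\in Y$ we have $|\varphi_x(x')|\le2\omega$, and $\varphi_x(x')=0$ unless $xx^*\in\partial Q_{x'}$. Each edge is of the form $xx^*$ for at most two points $x$, so
\begin{equation}\label{eq:norm}
\sum_{x\in Y}\|\varphi_x\|^2\le4\omega^2\sum_{x'\in Y}2|\partial Q_{x'}|\le8\omega^2h|Y| .
\end{equation}

Next, $\varphi_x(x')\le0$ unless $x\in Q_{x'}$. Fix $G\in\mc G$ and count the pairs $(x,x')\in G\times G$ with $x\in Q_{x'}$. In at most $2|G|$ of them, $x$ is an end of $Q_{x'}$. If $G$ is a cell, or a main block contained in some $A_M$, there are no others, by Lemma~\ref{lem:identity}.2). If $G$ is a main block contained in some $B_L$, there are at most $\kappa^2|G|/50$ others, by~(\ref{cl:ply}). Since $\kappa\ge100$, it follows that
\[
\sum_{G\in\mc G}\frac1{|G|}\sum_{x,x'\in G}\varphi_x(x')\le2\omega\left(\Big(2+\frac{\kappa^2}{50}\Big)\frac{|Y|}{\kappa^2}+2\cdot\frac{4|Y|}{\kappa}\right)\le\frac{\omega|Y|}2 .
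\]
Lemma~\ref{lem:frob}, together with~(\ref{eq:E}) and~(\ref{eq:norm}), now gives
\[
\frac{\omega|Y|}{2}\le\Big(\frac{17|Y|}{\kappa^3}\cdot8\omega^2h|Y|\Big)^{1/2}.
\]
As $Y$ is not empty, $h\ge\kappa^3/544$. This contradicts $h=\kappa^3/600$ and proves Theorem~\ref{th:main}.\hfill$\Box$

\end{document}
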